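# The full algebra of integrals of the subgroup separable oscillator and Kepler–Coulomb systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kalnins, Kress and Miller constructed $2n-1$ polynomial integrals for two families of $n$-dimensional Hamiltonians with rational parameters $k_j$. We determine all integrals of these systems that are polynomial in the momenta, classical and quantum, in every dimension and for all real $k_j>0$, under an explicit genericity condition on the couplings. They form a free module over the algebra of separation constants. We give an explicit basis, indexed by a lattice, and a formula for the order of each basis element. It follows that rationality is necessary for maximal superintegrability, that every classical integral can be quantized, and that the full symmetry algebra is finitely generated and closes polynomially. In dimension two we obtain the minimal order conjectured by Tremblay, Turbiner and Winternitz.

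## 1. Introduction

### 1.1 The systems

Let $n=N+1\ge2$ and let $k_1,\dots,k_N$ be positive reals. Let $\Omega$ be a nonempty connected open subset of the chamber
$$q_0=r>0,\qquad 0<q_j=\theta_j<\pi/(2k_j).$$
For $\hbar\in\mathbb C$, let $\mathcal D$ be the algebra of polynomials in commuting variables $P_0,\dots,P_N$ with smooth complex coefficients on $\Omega$, subject to $P_j\varphi-\varphi P_j=\hbar\,\partial_j\varphi$. The *order* of an element is its degree in $P$.

For $\hbar\ne0$ these are differential operators, and we put $\{F,G\}=[F,G]/\hbar$. For $\hbar=0$ they are functions on phase space, with $P_j=ip_j$, and the bracket is the Poisson bracket up to a constant factor.

Put $L_{N+1}=b_{N+1}^2$ and $L_j=-P_j^2+W_j(q_j;L_{j+1})$ for $0\le j\le N$, where
$$W_0(r;L)=V(r)+\frac{L-\hbar^2/4}{r^2},\qquad 
W_j(\theta;L)=\frac{b_j^2-\hbar^2k_j^2/4}{\cos^2k_j\theta}+\frac{L-\hbar^2k_j^2/4}{\sin^2k_j\theta}\quad(j\ge1).$$
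The Hamiltonian is $H=L_0$. There are two cases:

- the oscillator, $V=\alpha r^2$, for which we set $k_0=1$;
- the Kepler–Coulomb system, $V=\alpha/r$, for which we set $k_0=1/2$.

The couplings $\alpha,b_j$ are complex. For $\hbar=0$ these are the systems of [1], with $\beta_j=b_j^2$. For $\hbar=1$ and $n=4$, the oscillator is the curvature-corrected operator of [7], up to sign and conjugation by the square root of the volume density. For $n=2$ it is the Tremblay–Turbiner–Winternitz (TTW) system [2].

The $L_j$ commute with each other. We write
$$R=\mathbb C[H,L_1,\dots,L_N],\qquad \mathcal A=\{F\in\mathcal D:\{H,F\}=0\}.$$

### 1.2 Previous results

For rational $k_j$, Kalnins, Kress and Miller [1] obtained $2n-1$ independent classical integrals. They proved quantum superintegrability for $n=2$ [3, 4], for the Kepler–Coulomb family with $n=3$ [6], and for the oscillator with $n=4$ [7]. In [7] they note that the method extends to higher dimensions.

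For the TTW system with $k=p/q$, Gonera [8] found a classical integral of order $2(p+q-1)$. The algebra generated by the known quantum integrals was shown to close in [4], whose authors state that they have no proof that their generators have lowest possible order. For integer $k$, the minimal order was conjectured in [2] to be $2k$. See [9] for a recent account and computations for $k\le4$.

In higher dimensions, polynomial closure is known when all $k_j=1$; see for example [10]. For general rational $k_j$, Kalnins and Miller [5] found that their generators in dimension three close only rationally. It was conjectured in [7] that, apart from special cases, the symmetry algebra in dimension four does not close polynomially.

These works study subalgebras generated by particular integrals. To my knowledge, the algebra $\mathcal A$ has not been determined for general $k_j$, even when $n=2$.

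### 1.3 New results

For $m\in\mathbb R^N$ put $m_0=m_{N+1}=0$, and define the lattice
$$\Lambda=\{m\in\mathbb R^N:\ m_j+m_{j+1},\ m_j-m_{j+1}\in2k_j\mathbb Z\ \text{ for }0\le j\le N\}.$$
For $1\le e\le N$, let $\ell_e$ be the least positive element of $k_{e-1}\mathbb Z\cap k_e\mathbb Z$, if there is one. Then $m_e\in\ell_e\mathbb Z$ for all $m\in\Lambda$. A vector supported at $e$ lies in $\Lambda$ exactly when its entry lies in $2\ell_e\mathbb Z$.

If $k_e/k_{e-1}$ is irrational, then $m_e=0$ on $\Lambda$, and we read $m_e/\ell_e$ as $0$. Thus $\Lambda$ has rank
$$\rho=\#\{e:\ k_e/k_{e-1}\in\mathbb Q\}.$$
Put $J(m)=\{e:m_e<0\}$ and
$$d(m)=\sum_{j=0}^N\frac{\max(|m_j|,|m_{j+1}|)}{k_j}-\sum_{e=1}^N\frac{|m_e|}{\ell_e}+\#J(m).\tag{1}$$

Our genericity condition is
$$\alpha\ne0,\qquad 2b_j\notin\hbar k_j\mathbb Z\ \ (1\le j\le N),\qquad 2b_{N+1},\ b_N\pm b_{N+1}\notin\hbar k_N\mathbb Z.\tag{G}$$
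For $\hbar=0$ it says that all couplings are nonzero and $\beta_N\ne\beta_{N+1}$.

**Theorem 1.** Formula (7) below defines integrals $B_m\in\mathcal A$, for $m\in\Lambda$, which depend polynomially on $(\hbar,\alpha,b)$. Let $\mathcal B=\sum_mB_mR$.

**(a)** For all parameter values, the $B_m$ are linearly independent over $R$, and
$$\operatorname{ord}\sum_mB_mr_m=\max_{r_m\neq0}\,\bigl(d(m)+2\deg r_m\bigr)\qquad(r_m\in R).$$

**(b)** If (G) holds, then $\mathcal A=\mathcal B$.

**(c)** For all parameter values, $\mathcal B$ is closed under products and brackets, and is spanned by the ordered monomials in finitely many of its elements.

**Corollary 2.** Assume (G), and let $\mathcal A_{\le d}$ be the space of integrals of order at most $d$.

1. In both the classical and the quantum case,
$$\sum_{d\ge0}\dim(\mathcal A_{\le d}/\mathcal A_{\le d-1})\,t^d=\frac1{(1-t^2)^n}\sum_{m\in\Lambda}t^{d(m)},$$
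and $\dim\mathcal A_{\le d}$ grows like $d^{\,n+\rho}$. Every classical integral is the limit as $\hbar\to0$ of quantum integrals of the same order.

2. The maximal number of functionally independent classical polynomial integrals is $n+\rho$. It equals $2n-1$ if and only if all $k_j$ are rational.

3. The least order of an integral that does not commute with $L_e$ is $\min\{d(m):m\in\Lambda,\ m_e\ne0\}$. There is no such integral if $k_e/k_{e-1}$ is irrational.

4. For the classical or quantum TTW system with $k=p/q$ in lowest terms, the least order of an integral outside $\mathbb C[H,L_1]$ is $2(p+q-1)$. It is attained by $I=B_{2p}$, and $H,L_1,I,\{L_1,I\}$ generate $\mathcal A$.

For $q=1$, part 4 proves the minimal order conjecture of [2] under (G). It also gives the four-generator closure conjectured in [9]. We do not treat the further conjectures of [9] on the hidden algebra and on the degrees of the closure polynomials.

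By Theorem 1(b) and (c), the non-closure conjecture of [7] is false when read as a statement about the full symmetry algebra. Section 8 exhibits a generator that the construction of [1] misses.

Some hypothesis is needed in (b). For example, if $\hbar=b_N=b_{N+1}=0$, then $P_N$ is an additional integral.

**Sources of ideas.** The normal form in Section 2 is the canonical form of [3]. The ladder operators are classical contiguity relations, used for these systems in [4, 7]. Formula (1) and the cone argument in Section 7 parallel the monopole formula and the proof of finite generation for Coulomb branches [11, 12]. The leading-term argument in Section 6 is in the spirit of [13]. The main new steps are the sum (7) and the proof that there are no further integrals.

## 2. Separated form

Let $S=\mathbb C[E,\lambda_1,\dots,\lambda_N]$, with fraction field $K$. Embed $R$ in $S$ by $H\mapsto E$ and $L_e\mapsto\lambda_e^2$. We also write $E=\lambda_0^2$ and $\lambda_{N+1}=b_{N+1}$. Regard $\mathcal D$ as a right $R$-module and put
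$$M=\mathcal D\otimes_RS,\qquad M_K=\mathcal D\otimes_RK.$$

For $I\subset\{0,\dots,N\}$ let $P^I=\prod_{j\in I}P_j$. The lexicographically leading term of $L_j$ is $-P_j^2$. So the elements $P^IL_0^{a_0}\cdots L_N^{a_N}$ form a basis of $\mathcal D$ over $C^\infty(\Omega)$, and
$$M=\bigoplus_I\bigl(C^\infty(\Omega)\otimes S\bigr)P^I.$$
The algebra $\mathcal D$ is the part of $M$ that is even in every $\lambda_e$. One computes in $M$ by moving the $P_j$ to the right and then replacing $P_j^2$ by
$$u_j=W_j(q_j;\lambda_{j+1}^2)-\lambda_j^2.$$

The maps $D_j=\{L_j,\cdot\}$ commute and are right $R$-linear, so they extend to $M$ and $M_K$. For $\varphi,\chi$ not containing $P_j$, define
$$T_j(\varphi+\chi P_j)=(\hbar\varphi''+2u_j\chi'+u_j'\chi)+(2\varphi'+\hbar\chi'')P_j,\tag{2}$$
where a prime denotes $\partial/\partial q_j$. Let $f_0=r^{-2}$ and $f_j=\sin^{-2}k_j\theta_j$ for $j\ge1$. Then
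$$D_j=-T_j+f_jD_{j+1},\qquad D_{N+1}=0.\tag{3}$$
Indeed, for $\hbar\ne0$ the maps $\hbar D_j$ and $\hbar T_j$ are left multiplication by $L_j-\lambda_j^2$ and by $P_j^2-u_j$. Both sides of (3) are polynomial in $\hbar$, so it also holds at $\hbar=0$.

Put $\delta_j(t)=t(2\lambda_j+\hbar t)$. We say that $F\in M_K$ has *weight* $m$ if $D_jF=\delta_j(m_j)F$ for $0\le j\le N$. In particular, $D_0F=0$. By (3), having weight $m$ is equivalent to the separated equations
$$T_jF=\bigl(f_j\,\delta_{j+1}(m_{j+1})-\delta_j(m_j)\bigr)F\qquad(0\le j\le N).\tag{4}$$
So a product of one-variable solutions of these equations has weight $m$. Nonzero elements of distinct weights are linearly independent over $K$.

We write $|m|=(|m_1|,\dots,|m_N|)$, order vectors componentwise, and put $\Lambda_+=\{m\in\Lambda:m\ge0\}$.

## 3. Construction of the integrals

### 3.1 Ladder operators

Fix $j$, drop it from the notation, and put $u(z,w)=W(q;w^2)-z^2$. We say that $F=\varphi+\chi P$ *shifts $(z,w)$ by $(s,t)$* if
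$$TF=\bigl(f\,t(2w+\hbar t)-s(2z+\hbar s)\bigr)F,$$
with $u=u(z,w)$ in (2).

For $\hbar\neq0$, this means that $F$ maps solutions of $P^2\psi=u(z,w)\psi$ to solutions of $P^2\psi=u(z+\hbar s,w+\hbar t)\psi$. Hence shifts add under composition. For the operators below the resulting identities are polynomial in $\hbar$, so they hold at $\hbar=0$ too. Products are always reduced using $P^2=u(z,w)$.

For $j\ge1$, the operator
$$Z(z,w)=\cos k\theta\;P-z\sin k\theta-\frac{w+\hbar k/2}{\sin k\theta}$$
shifts by $(k,k)$. This is checked by substitution in (2), using $2u\chi'+u'\chi=(u\chi^2)'/\chi$. Since $u$ is even in $z$ and $w$, the operator $Z(\epsilon z,\epsilon'w)$ shifts by $(\epsilon k,\epsilon'k)$ for any signs $\epsilon,\epsilon'$. Multiplying out gives
$$Z(-z-\hbar k,-w-\hbar k)\,Z(z,w)=b^2-(z+w+\hbar k)^2.\tag{5}$$
In the same way we get two *double steps*,
$$\begin{aligned}
Y_1(z)&:=Z(z+\hbar k,-w-\hbar k)\,Z(z,w)=b^2-w^2-(z+\hbar k)\bigl(z\cos2k\theta+\sin2k\theta\;P\bigr),\\
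Y_2(w)&:=Z(-z-\hbar k,w+\hbar k)\,Z(z,w)=b^2-z^2+(w+\hbar k)\Bigl(\frac{2w+\hbar k}{\sin^2k\theta}-w-\hbar k-2\cot k\theta\;P\Bigr),
\end{aligned}$$
which shift by $(2k,0)$ and $(0,2k)$ respectively.

For $j=0$, where $z^2=E$, we need only a double step shifting by $(0,2k_0)$:
$$Y_2(w)=\begin{cases}\dfrac E2+\dfrac{w+\hbar}{r}\Bigl(P-\dfrac{w+\hbar/2}{r}\Bigr)&\text{(oscillator)},\\[3mm]
-\dfrac\alpha2+\Bigl(w+\dfrac\hbar2\Bigr)\Bigl(P-\dfrac{w+\hbar/2}{r}\Bigr)&\text{(Kepler–Coulomb)}.\end{cases}$$
The shift property again follows by substitution in (2), and
$$Y_2(-w-2\hbar k_0)\,Y_2(w)=\begin{cases}E^2/4-\alpha(w+\hbar)^2&\text{(oscillator)},\\ \alpha^2/4+E(w+\hbar/2)^2&\text{(Kepler–Coulomb)}.\end{cases}\tag{6}$$

We call $Z$ and the radial $Y_2$ *elementary steps*. The right sides of (5) and (6) are their *norms*.

The formulas show two properties of every double step $Y$:

- it depends on the unshifted parameter only through its square;
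- $Y(-\hbar k)$ is a scalar, that is, independent of $q$ and $P$.

### 3.2 The basis elements

Let $m\in\Lambda_+$ and $n_e=m_e/\ell_e$. Introduce independent variables $\xi_{e,i}$ for $1\le i\le n_e$. For $j\in\{e-1,e\}$, the *list of $e$ at $j$* is
$$\xi_{e,i}+a\hbar k_j\qquad(1\le i\le n_e,\quad 0\le a<\ell_e/k_j),$$
in lexicographic order of $(i,a)$. It has length $m_e/k_j$. The lists of $0$ and $N+1$ are empty.

At each $j$ there are two lists. The list of $j$ supplies the first argument of the ladder operators, and the list of $j+1$ supplies the second. Their lengths $t\ge t'$ differ by an even number, because $m\in\Lambda$. Let $x_1,\dots,x_t$ be the longer list. Define $\Phi_{m,j}$ as the composite of the following operators, applied in the order given.

1. For $a=1,\dots,(t-t')/2$, the double step $Y\bigl((x_{2a-1}+x_{2a}-\hbar k_j)/2\bigr)$ in the argument that has the longer list. The other parameter is kept at its initial value, $\lambda_j$ or $\lambda_{j+1}$.
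2. The $t'$ operators $Z$ whose arguments are the remaining entries of the two lists, paired in order.

Put $\Phi_m=\prod_j\Phi_{m,j}$. It depends on the $\lambda_e$ only through their squares, so it is a polynomial in $\xi$ with coefficients in $\mathcal D\subset M$.

For signs $\epsilon=(\epsilon_{e,i})$, put
$$\xi_{e,i}(\epsilon)=\epsilon_{e,i}\bigl(\lambda_e+\hbar\ell_e(\epsilon_{e,1}+\dots+\epsilon_{e,i-1})\bigr).$$
For any $m\in\Lambda$, using the variables attached to $|m|$, define
$$B_m=\sum_\epsilon\left.\frac{\Phi_{|m|}(\xi)\,\prod_{e\in J(m)}\xi_{e,1}}{\prod_{e,i}\xi_{e,i}}\right|_{\xi=\xi(\epsilon)}.\tag{7}$$

**Lemma 3.** The element $\Phi_{|m|}(\xi(\epsilon))$ has weight $m'\in\Lambda$, where $m'_e=\sum_i\epsilon_{e,i}\ell_e$. The element $B_m$ lies in $\mathcal A$ and is polynomial in $(\hbar,\alpha,b)$.

*Proof.* Fix $j$ and follow the steps in order. At $\xi=\xi(\epsilon)$, an entry coming from $\xi_{e,i}$ equals $\epsilon_{e,i}$ times the current value of the parameter that started at $\lambda_e$. We claim that it contributes a shift $\epsilon_{e,i}k_j$ to that parameter.

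This is clear for an entry used in a factor $Z$. If the two entries of a double step have the same sign, then $x_{2a}=x_{2a-1}+\hbar k_j$ and the step is $Y(x_{2a-1})$, which shifts by $\pm2k_j$ as required. If they have opposite signs, then $x_{2a}=-x_{2a-1}-\hbar k_j$ and the step is the scalar $Y(-\hbar k_j)$, which shifts by zero.

So the total shift of $\lambda_e$ is $m'_e$, both at $j=e-1$ and at $j=e$. This gives (4). Also $m'\in\Lambda$, since $m'_e\equiv|m_e|\pmod{2\ell_e}$. In particular, $D_0B_m=0$.

For any polynomial $\psi$, the sum $\sum_{\xi=\pm\zeta}\psi(\xi)/\xi$ is a polynomial in $\zeta^2$. The sum in (7) runs over
$$\xi_{e,1}=\pm\lambda_e,\qquad \xi_{e,i}=\pm(\xi_{e,i-1}+\hbar\ell_e)\quad(i>1).$$
Summing over $\xi_{e,n_e},\dots,\xi_{e,1}$ in this order removes the denominators one at a time and leaves a polynomial in $\lambda_e^2$. Hence $B_m\in\mathcal D$, with polynomial dependence on the parameters. ∎

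For $m\in\Lambda$, let $X_m=\prod_jX_{m,j}$ be the value of $\Phi_{|m|}=\prod_j\Phi_{|m|,j}$ at the signs $\epsilon_{e,i}=\operatorname{sgn}m_e$. It has weight $m$. It is nonzero, because it is a composite of elementary steps whose norms are nonzero elements of $S$. The substitution $\lambda_e\mapsto-\lambda_e$ sends $X_m$ to the $X$ whose index has the opposite $e$-th entry.

For $m\in\Lambda_+$ and $J\subset\{1,\dots,N\}$, put
$$\pi_m=\prod_e\prod_{a=0}^{n_e-1}(\lambda_e+a\hbar\ell_e),\qquad\lambda^J=\prod_{e\in J}\lambda_e.$$
Only the term with all signs positive contributes to the weight $|m|$ in (7). Therefore
$$B_m=\frac{\lambda^{J(m)}}{\pi_{|m|}}\,X_{|m|}+\bigl(\text{terms of weights }m'\ne|m|\text{ with }|m'|\le|m|\bigr).\tag{8}$$

### 3.3 Proof of Theorem 1(a)

Consider a finite sum $\sum B_mr_m$ in which some $r_m\ne0$. Let $\nu$ be maximal among the $|m|$ with $r_m\ne0$. By (8), the component of weight $\nu$ is
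$$\frac{X_\nu}{\pi_\nu}\sum_{|m|=\nu}\lambda^{J(m)}r_m.\tag{9}$$
It is nonzero, because the $\lambda^J$ are independent over $R$. This proves linear independence.

Give degree $1$ to $P_j,\lambda_e,\xi_{e,i},\hbar,b_j$, degree $2$ to $E$ and $\alpha$, and degree $0$ to functions of $q$. Then $Z$ is homogeneous of degree $1$, while the double steps and the $L_j$ are homogeneous of degree $2$. By (7), $B_m$ is homogeneous of degree $d(m)$.

So $B_m$ has order at most $d(m)$, and its part of order $d(m)$ is its value at $\hbar=\alpha=b=0$. The corresponding statement holds for the $L_j$. We have just proved linear independence at these parameter values, so no cancellation occurs in top order. This gives the order formula. ∎

## 4. A lemma at an inverse-square singularity

The proof of completeness rests on a formal statement in one variable $x$. The data are:

- a field $\mathbb K\supset\mathbb C$, a $\mathbb K$-vector space $U$, and an indeterminate $\lambda$;
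- a number $\kappa>0$ and an element $\mu\in\mathbb K$ with $2\mu\notin\hbar\kappa\mathbb Z$;
- $u=W-\lambda^2$, where $W=(\mu^2/\kappa^2-\hbar^2/4)x^{-2}+O(x^{-1})\in\mathbb K((x))$;
- $Q=f(x)D'-\gamma$, where $D'\in\operatorname{End}U$, $\gamma\in\mathbb K[\lambda]$ and $f\in\mathbb C((x))$.

We assume that either $f=(\kappa x)^{-2}+O(1)$, in which case we put $D=D'$, or $f$ is regular, in which case we put $D=0$. In both cases $Q=D(\kappa x)^{-2}+O(1)$.

Put $\delta(t)=t(2\mu+\hbar t)$. The hypothesis on $\mu$ makes $\delta$ injective on $\kappa\mathbb Z$.

Let $\mathcal S$ be the space of solutions $F=\varphi+\chi P$ of $TF=QF$ with $\varphi,\chi\in U((x))[\log x][\lambda]$. It is stable under the commuting operators $D$ and $\mathsf N=\partial/\partial\log x$. For $t\in\kappa\mathbb Z$, let $\mathcal S_t$ be the generalized eigenspace of $D$ for the eigenvalue $\delta(t)$. A solution without logarithms has *parity* $\epsilon$ if $\varphi(-x)=\epsilon\varphi(x)$ and $\chi(-x)=-\epsilon\chi(x)$.

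**Lemma 4.**

1. For each $F\in\mathcal S$ there is a product $\Pi(D)$ of factors $D-\delta(t)$, with $t\in\kappa\mathbb Z$, such that every term $x^a(\log x)^c$ of $\Pi(D)F$ has $a>0$.
2. If $F\in\mathcal S_t$, then $DF=\delta(t)F$ and $F$ contains no logarithms. If $W$ and $f$ are even, then $F$ has parity $(-1)^{t/\kappa}$.
3. Suppose that $D'$ is a scalar, that $D=\delta(t)$ with $t\in\kappa\mathbb Z$, and that $X\ne0$ is a solution with $\mathbb K$ in place of $U$. Then every $F\in\mathcal S$ has the form $XG$ with $G\in U\otimes\mathbb K(\lambda)$.

*Proof.* The Riccati equation $\hbar y'+y^2=u$ has, for each sign, a unique solution
$$y_\pm=(\hbar/2\pm\mu/\kappa)x^{-1}+\dots\in\mathbb K[\lambda^2]((x)).$$
Indeed, the recursion for the coefficient of $x^a$, $a\ge0$, requires division only by $\hbar(a+1)\pm2\mu/\kappa\ne0$. For $F\in\mathcal S$ put $g_\pm=\varphi+\chi y_\pm$. Equation (2) and the Riccati equation give
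$$\hbar g_\pm''+2y_\pm g_\pm'=Qg_\pm.\tag{10}$$

*Each map $F\mapsto g_\pm$ is injective.* Suppose $F\neq0$ and $\varphi+\chi y_\pm=0$. Apply a linear functional on $U$, take the coefficient of a power of $\log x$, and take the even or odd part in $\lambda$. For suitable choices this gives a nontrivial relation of the same form with $\varphi,\chi\in\mathbb K((x))[\lambda^2]$.

So $y=y_\pm$ is a rational function of $\lambda^2$ over $\mathbb K((x))$. Let $a$ be its degree in $\lambda^2$. Then $\hbar y'+y^2$ has degree $2a$ if $a\ge1$, and degree at most $0$ otherwise. But $u$ has degree $1$, a contradiction.

Now let $F\ne0$, and let $x^\sigma h(\log x)$ be the lowest term of $g_\pm$. The lowest order of (10) reads
$$Dh=\delta\bigl(\pm\kappa(\sigma+\mathsf N)\bigr)h.\tag{11}$$
Since $\mathsf N$ is locally nilpotent, a power of $D-\delta(\pm\kappa\sigma)$ kills $h$.

(1) Applying this power to $F$ raises the lowest exponent of $g_\pm$ and does not lower that of $g_\mp$. After finitely many such operations, both contain only positive exponents. We have $y_+-y_-=2\mu/(\kappa x)+\cdots$ with $\mu\neq0$. So $\chi=(g_+-g_-)/(y_+-y_-)$ has exponents at least $2$, and $\varphi=g_+-\chi y_+$ has exponents at least $1$.

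(2) For $0\ne F\in\mathcal S_t$, equation (11) and the injectivity of $\delta$ force $\sigma=\pm t/\kappa$. Let $h_\pm(F)$ be the coefficient of $x^{\pm t/\kappa}$ in $g_\pm$. Each map $h_\pm$ is therefore injective on $\mathcal S_t$, and it commutes with $D$ and $\mathsf N$. By (11),
$$D=\delta(t+\kappa\mathsf N)=\delta(t-\kappa\mathsf N)\quad\text{on }\mathcal S_t.$$
Subtracting gives $4\kappa(\mu+\hbar t)\mathsf N=0$. Since $\mu+\hbar t\ne0$, we get $\mathsf N=0$ and $D=\delta(t)$ on $\mathcal S_t$.

If $W$ and $f$ are even, then $y_+$ is odd by uniqueness, and $\bar F=\varphi(-x)-\chi(-x)P$ lies in $\mathcal S_t$. We have $h_+(\bar F)=(-1)^{t/\kappa}h_+(F)$, so $\bar F=(-1)^{t/\kappa}F$.

(3) The solution $h_+(X)F-Xh_+(F)$ is killed by $h_+$, so it is zero. Also $h_+(X)\ne0$. ∎

## 5. All solutions over $K$

**Proposition 5.** Assume (G), and let $\Omega$ be a product of intervals. Every $F\in M_K$ with $D_0F=0$ is a finite $K$-linear combination of the $X_m$, $m\in\Lambda$.

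*Proof.* We first prove the following claim for $0\le j\le N$.

> Suppose $D_jF=\delta_j(s)F$, where $s$ is real, and $s=0$ if $j=0$. Then $F$ is a finite sum of eigenvectors of $D_{j+1}$, each obtained by applying a polynomial in $D_{j+1}$ to $F$. Their eigenvalues have the form $\delta_{j+1}(t)$ with $s\pm t\in2k_j\mathbb Z$.

**Step 1: the form of $F$.** Put $\lambda=\lambda_j$. Let $\mathbb K$ be the field of rational functions in the variables of $S$ other than $\lambda_j$ (other than $E$ if $j=0$). Let $U$ be the $\mathbb K$-space of elements of $M_K$ not involving $q_j$, $P_j$ or $\lambda_j$. By (3), $D_{j+1}$ acts on $U$.

After clearing denominators, $F=\varphi+\chi P_j$ is polynomial in $\lambda$. By (2) and (3), it satisfies
$$\hbar\varphi''+2u_j\chi'+u_j'\chi=Q\varphi,\qquad2\varphi'+\hbar\chi''=Q\chi,\qquad Q=f_jD_{j+1}-s(2\lambda+\hbar s).\tag{12}$$
Write $\varphi=\sum_{a\ge0}\varphi_a\lambda^a$ and $\chi=\sum_{a\ge1}\chi_a\lambda^{a-1}$, with $\chi_0=0$. Take the coefficient of $\lambda^{a+1}$ in the first equation and of $\lambda^a$ in the second. This expresses
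$$\chi_a'-s\varphi_a\qquad\text{and}\qquad\varphi_a'+s\chi_a$$
linearly in terms of coefficients of higher index and their derivatives. For the top index $a$ both expressions vanish, so
$$\varphi_a\pm i\chi_a=e^{\pm isq_j}c_\pm,\qquad c_\pm\in U.\tag{13}$$
If $F\ne0$, then $(c_+,c_-)\ne(0,0)$.

By descending induction and variation of constants, all $\varphi_a$ and $\chi_a$ lie in $\mathcal O\otimes U$, where $\mathcal O$ is the following algebra:

- for $j=0$, $\mathcal O=\mathbb C[r^{\pm1},\log r]$;
- for $j\ge1$, $\mathcal O$ consists of the analytic functions on $(0,\pi/2k_j)$ that near each endpoint are polynomials in $\log x$ with meromorphic coefficients, $x$ being the distance to that endpoint.

The induction uses only that $\mathcal O$ is closed under differentiation and integration, and contains $e^{\pm isq_j}$ and the functions of $q_j$ appearing in (12). An element of $\mathcal O$ is determined by its expansion at a finite endpoint.

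**Step 2: the endpoint $q_j=0$.** Apply Lemma 4 with $D=D_{j+1}$ and $\mu=\lambda_{j+1}$. Take $\kappa=k_j$ for $j\ge1$ and $\kappa=1$ for $j=0$. The hypothesis on $\mu$ holds because $\mu$ is an indeterminate if $j<N$, and by (G) if $j=N$.

The solution $\Pi(D)F$ from Lemma 4(1) vanishes at $q_j=0$. By (13), it is zero. So $F$ is a sum of generalized eigenvectors, each a polynomial in $D$ applied to $F$. By Lemma 4(2), they are eigenvectors with eigenvalues $\delta_{j+1}(t)$, $t\in\kappa\mathbb Z$.

Replace $F$ by one nonzero summand. It has no logarithms at $q_j=0$. Except in the radial Kepler–Coulomb case, it has parity $(-1)^{t/\kappa}$ there.

**Step 3: the congruences for $j\ge1$.** At the other endpoint use $x=\pi/(2k_j)-\theta_j$, and replace $P_j$ by $-P_j$. Here $f_j$ is regular. By (G), Lemma 4(2) applies with $\mu=b_j$ and $D=0$. So $F$ has parity $+1$ at this endpoint.

Inserting the two parities in (13) gives
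$$c_+=(-1)^{t/k_j}c_-,\qquad e^{i\pi s/k_j}c_+=c_-.$$
Hence $s-t\in2k_j\mathbb Z$. Since $t\in k_j\mathbb Z$, also $s+t\in2k_j\mathbb Z$.

**Step 4: the congruence for $j=0$.** In the Kepler–Coulomb case we already have $t\in\mathbb Z=2k_0\mathbb Z$.

In the oscillator case, $\varphi$ and $\chi$ are Laurent polynomials in $r$. Write
$$\varphi=Ar^a+\text{lower powers},\qquad \chi=Cr^{a-1}+\text{lower powers},\qquad (A,C)\ne(0,0).$$
The highest powers of $r$ in (12) give $2\alpha aC=0$ and $2aA=0$. Since $\alpha\ne0$, we get $a=0$. So the parity $(-1)^t$ of $F$ is $+1$, and $t\in2\mathbb Z$. This proves the claim.

**Step 5: conclusion.** Apply the claim for $j=0,1,\dots,N$ in turn. The $D_j$ commute, so earlier eigenvalue equations are preserved. At $j=N$ we get $t=0$, because $D_{N+1}=0$ and $\delta_{N+1}$ is injective on $k_N\mathbb Z$. Thus every solution of $D_0F=0$ is a finite sum of elements with weights in $\Lambda$.

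Finally, let $F$ have weight $m\in\Lambda$. Apply Lemma 4(3) to the $j$-th equation (4) at $q_j=0$. It shows that $F$ is $X_{m,j}$ times an element not involving $q_j$ or $P_j$. This holds for every $j$, so $F\in KX_m$. ∎

## 6. Proof of Theorem 1(b)

It remains to control the denominators in Proposition 5.

**Lemma 6.** Assume (G). If $m\in\Lambda_+$, $c\in K$ and $cX_m\in M$, then $c\in S$.

*Proof.* Otherwise $X_m$ vanishes identically on some irreducible hypersurface in $(E,\lambda)$-space, namely a component of the pole set of $c$. We show that no factor $X_{m,j}$ vanishes at a generic point of such a hypersurface.

For $j\ge1$, the factor $X_{m,j}$ consists of elementary steps of two kinds. There are $(m_j+m_{j+1})/2k_j$ steps shifting by $(k_j,k_j)$. There are $|m_j-m_{j+1}|/2k_j$ steps shifting by $\pm(k_j,-k_j)$, all with the same sign. By (5), their norms are respectively
$$b_j^2-\bigl(\lambda_j+\lambda_{j+1}+(2a+1)\hbar k_j\bigr)^2,\qquad b_j^2-\bigl(\pm(\lambda_j-\lambda_{j+1})+(2a+1)\hbar k_j\bigr)^2,$$
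for $a=0,1,\dots$. For $j=0$, the norms are given by (6) with $w=\lambda_1+2a\hbar k_0$.

Suppose $\hbar\ne0$. For each $j$, these norms are pairwise coprime by (G). (For $j=N$, recall that $\lambda_{N+1}=b_{N+1}$.) So at most one of them vanishes at our point.

Each step is a linear map between two-dimensional solution spaces, and it is bijective if its norm is nonzero. The possible remaining step is a nonzero operator of order at most one, since the formulas in Section 3.1 show that an elementary step can vanish only in codimension two. Such an operator cannot kill a two-dimensional solution space. So the composite $X_{m,j}$ is nonzero.

Suppose $\hbar=0$. Then $X_{m,j}$ is a function on the curve $P_j^2=u_j(q_j)$. It is a product of powers of at most two steps, whose norms are coprime by (G). A step with nonzero norm vanishes nowhere on the curve.

By (G), $u_j$ is not identically zero, so $P_j$ takes two values over a generic $q_j$. The possible remaining step is a nonzero expression of degree at most one in $P_j$, so it does not vanish identically on the curve. Again $X_{m,j}\ne0$. ∎

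Now assume (G), let $\Omega$ be a product of intervals, and let $0\neq F\in\mathcal A$. By Proposition 5, $F=\sum c_mX_m$ with $c_m\in K$. Since $F$ is even in each $\lambda_e$, its support $\{m:c_m\ne0\}$ is stable under sign changes of coordinates. For the same reason, $c_m$ is even in $\lambda_e$ whenever $m_e=0$.

Choose a maximal element $m$ of the support. It lies in $\Lambda_+$. We claim that
$$c_m\pi_m\in S.\tag{14}$$

Fix an irreducible polynomial $\varpi\in S$. If $\varpi$ involves only one variable and that variable is some $\lambda_e$, call its index $e_0$. Otherwise choose $e_0$ arbitrarily. For each $m'\ne m$ in the support, choose $e=e(m')$ with $m'_e\ne m_e$, taking $e\ne e_0$ whenever possible.

Apply to $F$ the product over $m'$ of the operators $D_e-\delta_e(m'_e)$. The result lies in $M$ and equals
$$c_mX_m\prod_{m'}(m_e-m'_e)\bigl(2\lambda_e+\hbar(m_e+m'_e)\bigr).$$
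By Lemma 6, the coefficient of $X_m$ here lies in $S$. The factors with $e\ne e_0$ are prime to $\varpi$.

If $e(m')=e_0$, then $m'$ differs from $m$ only at $e_0$, so $m_{e_0}-m'_{e_0}\in2\ell_{e_0}\mathbb Z$. Maximality and sign symmetry give $|m'_{e_0}|\le m_{e_0}$. Hence
$$m'_{e_0}=-m_{e_0}+2a\ell_{e_0}\qquad\text{for some }0\le a<n_{e_0}.$$
The corresponding factor is a nonzero constant times $\lambda_{e_0}+a\hbar\ell_{e_0}$, and each $a$ occurs at most once. The product of these factors therefore divides $\pi_m$. So $c_m\pi_m$ has no pole along $\varpi$, which proves (14).

The polynomial $c_m\pi_m$ is even in $\lambda_e$ whenever $m_e=0$. So it can be written as
$$c_m\pi_m=\sum_{|m'|=m}\lambda^{J(m')}r_{m'},\qquad r_{m'}\in R.$$
By (8), the integral $F-\sum B_{m'}r_{m'}$ has no component of weight $m$. By sign symmetry, it has none at any sign change of $m$.

Consider the finite set of $\nu\in\Lambda_+$ that lie below some element of the support. By (8), the subtraction removes $m$ from this set and adds nothing. Induction on its size gives $F\in\mathcal B$.

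For general connected $\Omega$, an integral agrees with an element of $\mathcal B$ on each open box in $\Omega$. By part (a), the coefficients $r_m$ agree on overlapping boxes, and so they agree throughout $\Omega$. ∎

## 7. Proofs of Theorem 1(c) and Corollary 2

### 7.1 Closure

Under (G), $\mathcal B=\mathcal A$ is closed under products and brackets. The parameters $(\hbar,\alpha,b)$ satisfying (G) are dense.

By (a), the elements $B_m\cdot(\text{monomial of }R)$ of order at most $d$ are linearly independent for every parameter value. There are finitely many of them, by (15) below. They depend polynomially on the parameters, and so do their products and brackets. Linear dependence is a closed condition, so closure holds for all parameter values.

### 7.2 Finite generation

Let $\mathcal B^0$ be $\mathcal B$ at $\hbar=\alpha=b=0$. By Section 3.3, it is the graded commutative algebra of principal symbols of $\mathcal B$. It suffices to show that $\mathcal B^0$ is generated by $R$ and finitely many $B_m$. Induction on the order then shows that ordered monomials in the corresponding elements span $\mathcal B$.

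Cover $\Lambda_+$ by finitely many monoids, by prescribing for each $j$ either $m_j\ge m_{j+1}$ or $m_j\le m_{j+1}$. The forms $m_j/k_j$ and $(m_j-m_{j+1})/k_j$ are integer valued on $\Lambda$. So each monoid is finitely generated, by Gordan's lemma.

At $\hbar=0$ the ring $M$ is commutative, and weights add under multiplication. For $\nu',\nu''$ in the same monoid, the count of steps in the proof of Lemma 6 gives
$$X_{\nu'}X_{\nu''}=X_{\nu'+\nu''},\qquad\pi_{\nu'}\pi_{\nu''}=\pi_{\nu'+\nu''}.$$

Suppose $|m|=\nu'+\nu''$ with $\nu',\nu''$ nonzero and in the same monoid. Choose $m',m''$ with $|m'|=\nu'$, $|m''|=\nu''$ and $J(m)=J(m')\sqcup J(m'')$. By (8), the element $B_m-B_{m'}B_{m''}$ of $\mathcal B^0$ has all weights bounded by $|m|$ and no component of weight $|m|$. By (9), it is an $R$-combination of elements $B_{\tilde m}$ with $|\tilde m|\le|m|$ and $|\tilde m|\ne|m|$.

By induction, $\mathcal B^0$ is generated by $R$ and those $B_m$ for which $|m|$ is one of the finitely many monoid generators. This completes the proof of Theorem 1. ∎

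### 7.3 Proof of Corollary 2

(1) Fix $i$. In (1), pair the term $-|m_e|/\ell_e$ with the term $j=e-1$ if $e\le i$, and with the term $j=e$ if $e>i$. Each pair is nonnegative, since $\ell_e\ge k_{e-1},k_e$. Therefore
$$d(m)\ge\max(|m_i|,|m_{i+1}|)/k_i\qquad(0\le i\le N).\tag{15}$$
So $d(m)$ is comparable to a norm on $\Lambda$. The series and the growth rate now follow from Theorem 1(a) and (b). A classical integral $\sum B_mr_m$ is quantized by the same expression with $\hbar\ne0$.

(2) For each $e$ with $k_e/k_{e-1}$ rational, let $I_e=B_m$, where $m$ has the single nonzero entry $m_e=2\ell_e$. By (8), $\{L_j,I_e\}$ is zero for $j\ne e$ and is a nonzero analytic function for $j=e$.

Take a linear relation among the differentials of the $L_j$ and the $I_e$ at a generic point. Evaluating it on the Hamiltonian vector field of $L_e$ shows that the coefficient of $dI_e$ is zero. The $dL_j$ are generically independent, so we have $n+\rho$ independent integrals.

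Conversely, by Theorem 1(b) and (8), every integral commutes with $H$ and with the $N-\rho$ elements $L_e$ for which $k_e/k_{e-1}$ is irrational. Their Hamiltonian vector fields are generically independent. So there are at most $2n-(1+N-\rho)=n+\rho$ independent integrals.

(3) By (8), $B_m$ commutes with $L_e$ if and only if $m_e=0$. Now apply Theorem 1(a) and (b).

(4) Here $\ell_1=p$ and $\Lambda=2p\mathbb Z$. For $a>0$,
$$d(2pa)=2a(p+q-1),\qquad d(-2pa)=d(2pa)+1.$$
This gives the minimal order. By Section 7.2, $\mathcal A$ is generated by $H,L_1,B_{2p},B_{-2p}$. Comparing components of weight $2p$ in (8) and using (9) gives
$$\{L_1,B_{2p}\}-4p\,(B_{-2p}+\hbar pB_{2p})\in R.$$
So $\{L_1,B_{2p}\}$ can replace $B_{-2p}$ as a generator. ∎

The existence half of (2) does not use (G), so it applies to principal symbols. Hence, for rational $k_j$, the operators $H,L_e,I_e$ make the quantum system maximally superintegrable in every dimension and for all couplings.

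## 8. Examples

**The non-conformally flat example of [1].** Take the classical oscillator with $(k_1,k_2,k_3)=(2,1,1)$. Then
$$\Lambda=\{m\in(2\mathbb Z)^3:\ m_1\equiv m_2\bmod 4\},\qquad(\ell_1,\ell_2,\ell_3)=(2,2,1).$$
The additional integrals in [1] have orders $4,4,3$. Formula (1) gives $d(0,0,2)=2$ and $d(2,2,0)=d(2,2,2)=3$. Up to a constant factor, $B_{(2,2,0)}$ is the cubic integral
$$\frac{\cos2\theta_1\sin2\theta_2}{r}\,p_rp_{\theta_1}p_{\theta_2}+\sin2\theta_1\sin2\theta_2\Bigl(\frac H2-\frac{L_1}{r^2}\Bigr)p_{\theta_2}+\frac{L_2\cos2\theta_2+L_3-\beta_2}{r\sin2\theta_1}\,p_r .$$
(Our $L_j$ is $L_{j+1}$ in [1].) It changes sign under $\theta_1\mapsto\theta_1+\pi/2$, whereas the integrals produced by the method of [1] are invariant. So it is not a rational function of those integrals and their iterated brackets.

**The Kepler–Coulomb system with $n=3$ and $k_1=k_2=1$.** Here $\Lambda=(2\mathbb Z)^2$ and $d(m)=m_1+\max(m_1,m_2)$ on $\Lambda_+$. Under (G), every integral of order less than four commutes with $L_1$. So the fourth order found by Verrier and Evans [14] is optimal.

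**The oscillator with $n=3$ and $k_1=k_2=1$.** Here $\Lambda=(2\mathbb Z)^2$ and $d(m)=\max(m_1,m_2)$ on $\Lambda_+$. The series in Corollary 2 has coefficients $6,4,21,56$ in orders $2,3,4,6$. These agree with the known dimensions for nondegenerate second-order systems in three dimensions [15].
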